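\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Natural}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of the replica-symmetry breaking bounds for diluted spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{PT}, D. Panchenko and M. Talagrand established the $r$-step
replica-symmetry breaking bound for a class of diluted models that contains
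the $p$-spin and $K$-sat models. We deduce their theorem from the binomial
series and a comparison of integer moments. The proof needs no
Poisson--Dirichlet weights, no Gibbs averages or tilted measures, and no
differentiation of the free energy.
\end{abstract}

\section{Introduction.}

Fix an even integer $p\geq 2$, a number $\alpha>0$ and an integer $N\geq 1$,
and put $\Sigma_N=\{-1,+1\}^N$. The model is specified by a random function
$\theta:\{-1,+1\}^p\to\Reals$, called a clause, and a real r.v.\ $h$.
Its Hamiltonian and free energy are
\begin{equation}
-H_N(\sigma)=\sum_{k\leq M}\theta_k(\sigma_{i_{1,k}},\ldots,\sigma_{i_{p,k}})
+\sum_{i\leq N}h_i\sigma_i,
\qquad
F_N=\frac1N\,\e\log\sum_{\sigma\in\Sigma_N}e^{-H_N(\sigma)}.
\label{Ham}
\end{equation}
Here $\theta_k$ and $h_i$ are copies of $\theta$ and $h$, the indices
$i_{l,k}$ are uniform on $\{1,\ldots,N\}$, the number $M$ is Poisson with mean
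$\alpha N$, and all of these are independent. The hypotheses of \cite{PT} are
the factorization
\begin{equation}
\E(\eps_1,\ldots,\eps_p):=\exp\theta(\eps_1,\ldots,\eps_p)
=a\bigl(1+bf_1(\eps_1)\cdots f_p(\eps_p)\bigr),
\label{c1}
\end{equation}
with i.i.d.\ random functions $f_1,\ldots,f_p$, a r.v.\ $b$ independent of
them and any r.v.\ $a$, together with
\begin{gather}
\e(-b)^n\geq 0\quad\mbox{for all } n\geq 1,
\label{c2}\\
|bf_1(\eps_1)\cdots f_p(\eps_p)|<1\quad\mbox{a.s., for all }\eps_1,\ldots,\eps_p.
\label{c3}
\end{gather}
By independence, (\ref{c3}) forces $b$ and the $f_l$ to be bounded, unless
$b$ or $f_1$ vanishes a.s., in which case we set them all equal to $0$.

Integrability is left implicit in \cite{PT}. With $\theta^*=\max\theta$, we
ask only that
\begin{equation}
\e|h|<\infty,\qquad \e|\theta^*|<\infty.
\label{c4}
\end{equation}
Nothing is lost, since (\ref{c4}) holds as soon as $F_N$ is finite for one
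$N\geq p$. Indeed, when $M=0$ the logarithm in (\ref{Ham}) is at least
$\sum|h_i|$, and when $M=1$ and the $p$ indices are distinct it is within
$N\log 2+\sum|h_i|$ of $\theta_1^*$.

\medskip
{\bf Example 1.} ($p$-spin model) For $\theta=\beta J\eps_1\cdots\eps_p$ with
$J$ symmetric and integrable, take $a=\ch(\beta J)$, $b=\tanh(\beta J)$ and
$f_l(\eps)=\eps$.

{\bf Example 2.} ($K$-sat model) For $\theta=-\beta\prod_{l\leq p}f_l(\eps_l)$
with $\beta>0$, $f_l(\eps)=(1+J_l\eps)/2$ and independent uniform signs $J_l$,
take $a=1$ and $b=e^{-\beta}-1$.
\medskip

The bounds involve clauses in which some spins are replaced by fields.
Given $x=(x_1,\ldots,x_p)\in\Reals^p$, let the spins $\eps_l$ be independent
with laws $e^{x_l\eps_l}/(2\ch x_l)$. We write $\la\E\ra_x$ for the average of
$\E$ over all $p$ spins, and $\exp U(\theta,x_1,\ldots,x_{p-1},\eps)$ for its
average over the first $p-1$ spins when $\eps_p=\eps$. If $\Av$ is the uniform
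average over $\eps=\pm1$ and $\bar f(y)=\Av f(\eps)e^{y\eps}/\ch y$, then
(\ref{c1}) gives
\begin{align}
\la\E\ra_x&=a\Bigl(1+b\prod_{l\leq p}\bar f_l(x_l)\Bigr),
\label{E1}\\
\exp U(\theta,x_1,\ldots,x_{p-1},\eps)
&=a\Bigl(1+bf_p(\eps)\prod_{l<p}\bar f_l(x_l)\Bigr).
\label{E2}
\end{align}

Our aim is Theorem \ref{rstep} below, which is the main result, Theorem 4, of
\cite{PT}. For the two examples, its replica-symmetric and one-step cases are
due to Franz and Leone \cite{FL}, who adapted Guerra's interpolation \cite{G}.
The proof in \cite{PT} interpolates with arbitrary weights and then takes them
to be Derrida--Ruelle cascades. The bound is reproved in \cite{OAI}, which
develops a calculus of tilted kernels on finite trees in place of the
cascades. These approaches study the change of the free energy when one clause
is added, and so they work under a measure tilted by the other clauses.
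We instead normalize the whole partition function $Z$ to lie in $(0,1]$ and
expand once, in powers of $1-Z$. All terms are nonnegative and can be compared
one by one. The comparison (Section 2) then involves only polynomials, and the
expansion (Section 3) does not involve the model.

\section{A general replacement scheme.}

We will exchange clauses one at a time, as in the combinatorial interpolation
of Bayati, Gamarnik and Tetali \cite{BGT}. Trading a one-spin factor for a
clause present with probability $1/p$, and then averaging over a Poisson
number of factors, is a device used by Vorobyev \cite[Section 4]{V} for a
one-step bound on $3$-sat at zero temperature. The idea of keeping the
correction term inside the partition function comes from \cite{ASS}.

In this section $a=1/2$, so that $0<\E<1$. General $a$ is restored at the end
of the paper.

Let $(x^\gamma)_{\gamma\in\Gamma}$ be any family of real r.v.\ indexed by a
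countable set $\Gamma$. Take, all independently, copies
$(x_l^\gamma)_{\gamma\in\Gamma}$, $l\leq p$, of this family, a clause
$\theta$, uniform indices $i_1,\ldots,i_p$, and a r.v.\ $\chi\in\{0,1\}$ with
$\p(\chi=1)=1/p$. Put
$U^\gamma(\eps)=U(\theta,x_1^\gamma,\ldots,x_{p-1}^\gamma,\eps)$ and define
two random functions from $\Sigma_N\times\Gamma$ to $(0,1)$ by
$$
A(\sigma,\gamma)=
\begin{cases}
\E(\sigma_{i_1},\ldots,\sigma_{i_p}) & \mbox{if }\chi=1,\\
\la\E\ra_{(x_1^\gamma,\ldots,x_p^\gamma)} & \mbox{if }\chi=0,
\end{cases}
\qquad\quad
B(\sigma,\gamma)=\exp U^\gamma(\sigma_{i_p}).
$$
An additional index $k\geq1$ denotes independent copies of this whole
construction. Let $L$ be Poisson with mean $\alpha pN$, and let $L$, $(h_i)$
and these copies be independent. With $Q=\prod_{i\leq N}2\ch h_i$, set
$$
Z_A^\gamma=\frac1Q\sum_{\sigma}e^{\sum_i h_i\sigma_i}
\prod_{k\leq L}A_k(\sigma,\gamma),
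\qquad
Z_B^\gamma=\frac1Q\sum_{\sigma}e^{\sum_i h_i\sigma_i}
\prod_{k\leq L}B_k(\sigma,\gamma).
$$
Both belong to $(0,1]$.

\begin{theorem}\label{moments}
Assume (\ref{c1})--(\ref{c3}) with $a=1/2$. For all $n\geq1$ and all
$\gamma^1,\ldots,\gamma^n\in\Gamma$, not necessarily distinct,
\begin{equation}
\e\prod_{j\leq n}\bigl(1-Z_A^{\gamma^j}\bigr)\geq
\e\prod_{j\leq n}\bigl(1-Z_B^{\gamma^j}\bigr).
\label{mom}
\end{equation}
\end{theorem}

To see what is being compared, note that the number of $k\leq L$ with
$\chi_k=1$ is Poisson with mean $\alpha N$. These clauses and the $h_i$ form a
copy of the Hamiltonian (\ref{Ham}), and the other factors $A_k$ do not depend
on $\sigma$. Thus
\begin{equation}
QZ_A^\gamma=\Bigl(\sum_\sigma e^{-H_N(\sigma)}\Bigr)
\prod_{k\leq L:\,\chi_k=0}
\la\E_k\ra_{(x_{1,k}^\gamma,\ldots,x_{p,k}^\gamma)}.
\label{ZA}
\end{equation}
Each $B_k$ depends on a single spin, so
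\begin{equation}
QZ_B^\gamma=2^N\prod_{i\leq N}\Av\exp\Bigl(h_i\eps+
\sum_{k\leq L:\,i_{p,k}=i}U_k^\gamma(\eps)\Bigr).
\label{ZB}
\end{equation}
When $\Gamma$ is one point, dividing (\ref{mom}) by $n$ and summing over $n$
gives $\e\log Z_A\leq\e\log Z_B$. In view of (\ref{ZA}) and (\ref{ZB}), this
is already the replica-symmetric bound.

\medskip
{\bf Proof of Theorem \ref{moments}.}
We first compare single factors, by the moment computation of \cite{FL,PT}.
Let $X=1-2A$ and $Y=1-2B$. Given points $(\sigma^j,\tau^j)$, $j\leq q$, of
$\Sigma_N\times\Gamma$, put
$$
u=\e\prod_{j\leq q}f_1(\sigma^j_{i_1}),\qquad
v=\e\prod_{j\leq q}\bar f_1(x_1^{\tau^j}).
$$
The triples $(f_l,i_l,(x_l^\gamma)_{\gamma})$, $l\leq p$, are i.i.d.\ and
independent of $(b,\chi)$. Hence, by (\ref{c1}), (\ref{E1}) and (\ref{E2}),
\begin{equation}
\e\prod_{j\leq q}X(\sigma^j,\tau^j)-\e\prod_{j\leq q}Y(\sigma^j,\tau^j)
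=\e(-b)^q\,\Bigl(\frac{u^p+(p-1)v^p}{p}-uv^{p-1}\Bigr)\geq0.
\label{one}
\end{equation}
The sign follows from (\ref{c2}) and, since $p$ is even, the inequality
between arithmetic and geometric means.

Now fix $L$, and pass from $Z_B$ to $Z_A$ by changing $B_k$ into $A_k$ for
$k=1,\ldots,L$ in turn. For the $k$th step, put
$$
w(\sigma,\gamma)=\frac{e^{\sum_i h_i\sigma_i}}{2Q}
\prod_{k'<k}A_{k'}(\sigma,\gamma)\prod_{k<k'\leq L}B_{k'}(\sigma,\gamma).
$$
These weights are independent of $(X_k,Y_k)$, are nonnegative, and satisfy
$\sum_\sigma w(\sigma,\gamma)\leq1$. The partition function $Z^\gamma$ just
before this step satisfies
$$
1-Z^\gamma=\Bigl(1-\sum_\sigma w(\sigma,\gamma)\Bigr)
+\sum_\sigma w(\sigma,\gamma)\,Y_k(\sigma,\gamma),
$$
and the step replaces $Y_k$ by $X_k$ in this formula. Given $w$, the product
$\prod_{j\leq n}(1-Z^{\gamma^j})$ is therefore a polynomial with nonnegative
coefficients in the values of $Y_k$. By (\ref{one}), applied to each monomial,
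the step cannot decrease its expectation.
\done

\section{The $r$-step replica-symmetry breaking bound.}

We recall the fields and the operators $T_s$ of \cite[Section 5]{PT}.
Let $\M_0=\Reals$, and let $\M_{s+1}$ be the space of probability measures on
$\M_s$. The parameters of the bound are $r\geq0$, $\zeta\in\M_{r+1}$ and
$$
0<m_1\leq\cdots\leq m_r\leq m_{r+1}=1.
$$
Consider the tree whose vertices of depth $s\leq r$ are the elements of
$\Natural^s$, and let $\Gamma=\Natural^r$ be its set of leaves. Label the root
by $\eta(\emptyset)\in\M_r$ with law $\zeta$. For $s<r$, given the labels of
depth at most $s$, draw those of depth $s+1$ independently, each child of a
vertex $\tau$ receiving a label with law $\eta(\tau)$. The labels
$x^\gamma=\eta(\gamma)$ of the leaves are real numbers.

We use countably many independent copies $\eta_\omega$ of this labelling, with
leaf values $x_\omega^\gamma$. All other r.v.\ (clauses, indices, Poisson
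numbers, the $h_i$ and the $\chi_k$) are independent of the labels and are
called the disorder. Let $\F_s$ be generated by the disorder and all labels of
depth at most $s$, and let $\e_s$ be the expectation given $\F_s$. If $V$ is a
positive function of the disorder and of real variables $(x_\omega)$, write
$V^\gamma$ for its value at $(x_\omega^\gamma)$, and set
\begin{equation}
T_rV^\gamma=V^\gamma,\qquad
T_sV^\gamma=\bigl(\e_s(T_{s+1}V^\gamma)^{m_{s+1}}\bigr)^{1/m_{s+1}}
\quad(0\leq s<r).
\label{T}
\end{equation}
The r.v.\ $T_0V^\gamma$ does not depend on $\gamma$ and is denoted by $T_0V$.
The operator $T_0$ is monotone and leaves functions of the disorder unchanged.
Moreover,
\begin{equation}
T_0(VV')=(T_0V)(T_0V')
\label{prod}
\end{equation}
if, for fixed disorder, $V$ and $V'$ involve disjoint sets of indices
$\omega$. Indeed, at each step of (\ref{T}) the two factors are then
independent given $\F_s$.

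The next proposition does for $\log T_0V$ what the logarithmic series did in
the replica-symmetric case. An expansion of this kind, with explicit
coefficients, is obtained in \cite[Section 3]{OAI} by repeated differentiation
and analytic estimates. We need only the signs of the coefficients, and these
are visible directly. For a finite nonempty list
$S=(\gamma^1,\ldots,\gamma^n)$ of leaves, with repetitions allowed, put
$$
P_V(S)=\prod_{j\leq n}\bigl(1-V^{\gamma^j}\bigr).
$$

\begin{proposition}\label{series}
There are numbers $c(S)\geq0$, depending only on $m_1,\ldots,m_r$, such that
whenever $0<V\leq1$,
\begin{equation}
-\log T_0V=\sum_S c(S)\,\e_0P_V(S).
\label{expansion}
\end{equation}
\end{proposition}

{\bf Proof.}
On $[0,1)$, the functions
$$
\phi_0(y)=-\frac{1}{m_1}\log(1-y),\qquad
\phi_s(y)=1-(1-y)^{m_s/m_{s+1}}\quad(1\leq s\leq r)
$$
are power series with nonnegative coefficients and no constant term. For
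$s\geq1$ this is the binomial series with $\rho=m_s/m_{s+1}\leq1$,
$$
1-(1-y)^\rho=\rho y+\frac{\rho(1-\rho)}{2!}y^2
+\frac{\rho(1-\rho)(2-\rho)}{3!}y^3+\cdots.
$$
Take $\gamma=(1,\ldots,1)$, and let $\tau_s$ be its ancestor of depth $s$.
In terms of $R_0=-\log T_0V$ and $R_s=1-(T_sV^\gamma)^{m_s}$, $1\leq s\leq r$,
the recursion (\ref{T}) reads
$$
R_r=\phi_r(1-V^\gamma),\qquad R_s=\phi_s(\e_sR_{s+1})\quad(0\leq s<r).
$$
We show by downward induction that $R_s$ is a sum of terms $\e_sP_V(S)$, over
lists $S$ of leaves descending from $\tau_s$, with nonnegative coefficients
that depend only on $m_1,\ldots,m_r$. Every term below is nonnegative, so sums
may be rearranged and integrated termwise.

For $s=r$ the claim holds because
$(1-V^\gamma)^n=\e_rP_V(\gamma,\ldots,\gamma)$. If it holds for $s+1$, then
multiplying out $\phi_s(\e_sR_{s+1})$ gives a nonnegative combination of
products $\prod_{j\leq n}\e_sP_V(S_j)$, where the leaves of each $S_j$ descend
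from $(\tau_s,1)$. Let $S_j'$ be obtained from $S_j$ by changing coordinate
$s+1$ of every leaf from $1$ to $j$. Given $\F_s$, the labelled subtrees
rooted at $(\tau_s,1),(\tau_s,2),\ldots$ are i.i.d., so
$$
\prod_{j\leq n}\e_sP_V(S_j)=\e_s\prod_{j\leq n}P_V(S_j')=\e_sP_V(S),
$$
where $S$ is the concatenation of $S_1',\ldots,S_n'$. This completes the
induction, and the case $s=0$ is (\ref{expansion}).
\done

To state the bound, let $x_l$ and $x_l^j$, for $l\leq p$ and $j\geq1$, be
distinct variables among the $x_\omega$, and let $x=(x_1,\ldots,x_p)$.
Take independently $h$, clauses $\theta,\theta_1,\theta_2,\ldots$ and a
Poisson r.v.\ $d$ with mean $\alpha p$, and put
$$
W=\Av\exp\Bigl(h\eps+\sum_{j\leq d}
U(\theta_j,x_1^j,\ldots,x_{p-1}^j,\eps)\Bigr).
$$

\begin{theorem}[Panchenko--Talagrand]\label{rstep}
Assume (\ref{c1})--(\ref{c4}). For all $N\geq1$, $r\geq0$, $\zeta\in\M_{r+1}$
and $0<m_1\leq\cdots\leq m_r\leq1$,
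\begin{equation}
F_N\leq\Phi_r(\zeta,m_1,\ldots,m_r)
=\log2+\e\log T_0W-\alpha(p-1)\,\e\log T_0\la\E\ra_x.
\label{bound}
\end{equation}
\end{theorem}

The three expectations are finite when $\e\max|\theta|<\infty$. Under
(\ref{c4}) alone they exist in $[-\infty,\infty)$, and we read (\ref{bound})
in the form
\begin{equation}
F_N+\alpha(p-1)\,\e\log T_0\la\E\ra_x\leq\log2+\e\log T_0W,
\label{bound2}
\end{equation}
which always makes sense.

The case $r=1$ is the one-step bound, Theorem 3 of \cite{PT}. The infimum of
the bounds (\ref{bound}) is now known to equal $\lim_NF_N$; see \cite{OAI} for
the present class with $\e\max|\theta|<\infty$, and \cite{P} for the diluted
even $p$-spin and $K$-sat models.

\medskip
{\bf Proof of Theorem \ref{rstep}.}
Suppose first that $a=1/2$, and apply Section 2 to the family
$(x^\gamma)_{\gamma\in\Natural^r}$. Theorem \ref{moments} says that
$\e P_{Z_A}(S)\geq\e P_{Z_B}(S)$ for every list $S$. Multiplying by $c(S)$ and
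summing, we get from Proposition \ref{series} that
$\e\log T_0Z_A\leq\e\log T_0Z_B$. Since $\log Q$ is an integrable function of
the disorder,
$$
\e\log T_0(QZ_A)\leq\e\log T_0(QZ_B).
$$
By (\ref{prod}), $\log T_0$ turns the products (\ref{ZA}) and (\ref{ZB}) into
sums. In (\ref{ZA}), the mean number of $k\leq L$ with $\chi_k=0$ is
$\alpha(p-1)N$. In (\ref{ZB}), the number of $k\leq L$ with $i_{p,k}=i$ is
Poisson with mean $\alpha p$. Therefore
\begin{align*}
\e\log T_0(QZ_A)&=NF_N+\alpha(p-1)N\,\e\log T_0\la\E\ra_x,\\
\e\log T_0(QZ_B)&=N\log2+N\,\e\log T_0W,
\end{align*}
and (\ref{bound2}) follows.

Adding to $\theta$ an integrable r.v.\ $\xi$ that does not depend on the spins
adds $\alpha p\,\e\xi$ to both sides of (\ref{bound2}), whether or not $\xi$
is independent of $\theta$. Taking $\xi=\log2a$ proves the theorem whenever
$\log a$ is integrable, as it is in both examples.

Finally, let $a$ be arbitrary. Write $g=bf_1(\eps_1)\cdots f_p(\eps_p)$, let
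$g^*$ be its maximum over the spins, and for $0<\lambda<1$ put
$$
\theta_\lambda=\theta^*+\log\frac{1+\lambda g}{1+\lambda g^*}.
$$
This clause satisfies (\ref{c1})--(\ref{c4}), with $\lambda b$ in place of $b$
and the integrable r.v.\ $\theta^*-\log(1+\lambda g^*)$ in place of $\log a$.
So (\ref{bound2}) holds for $\theta_\lambda$, with all terms finite. Since
$g\leq g^*$, the clause $\theta_\lambda$ decreases to $\theta$ as
$\lambda\uparrow1$. For fixed disorder, the three logarithms in (\ref{bound2})
then decrease to those for $\theta$, by bounded convergence in each step of
(\ref{T}). Monotone convergence gives (\ref{bound2}) for $\theta$.
\done

{\bf Remark 1.} The form of the external field matters only in (\ref{ZB}).
Replace $\sum_ih_i\sigma_i$ by any random function $H_N'(\sigma)$ independent
of everything else, put $Q=\sum_\sigma\exp H_N'(\sigma)$, and assume that
$\log Q$ is integrable. The same proof gives (\ref{bound2}) with right side
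$$
\frac1N\,\e\log T_0\sum_\sigma\exp\Bigl(H_N'(\sigma)
+\sum_{k\leq L}U_k^\gamma(\sigma_{i_{p,k}})\Bigr).
$$
For $r=0$ this is the general replica-symmetric bound, Theorem 1 of \cite{PT}.

{\bf Remark 2.} The parity of $p$ matters only in (\ref{one}). If $f_l\geq0$,
then $u,v\geq0$ and (\ref{one}) holds for all $p\geq2$. The known extension to
$K$-sat with odd $K$ thus needs no change in the proof.

\end{document}
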